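\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A smoothed analysis of an algorithm for shortest paths among convex obstacles in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The subject of this article is the computation of a shortest path between two points among disjoint convex polytopes in $\R^3$. Finding polynomially many digits of its length is NP-hard. We give a subdivision algorithm that has polynomial smoothed complexity in the real RAM model. The first contribution is a condition number for the problem, together with a proof that it is polynomially bounded with high probability once each obstacle undergoes a small random rigid motion and the starting point a small random translation. The second is a bound on the running time that is polynomial in the size, the condition number and the reciprocal separation of the obstacles, and linear in the number of digits requested. We also show that separation alone does not suffice: without the perturbation, well separated instances remain NP-hard.
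\end{abstract}

\section{Introduction}

Let $K_1,\ldots,K_k\subset\R^3$ be pairwise disjoint convex polytopes with $N$ vertices in total, and let $s$ and $t$ be points outside them. We seek a shortest path from $s$ to $t$ that avoids the interiors of the polytopes, and we call this the \emph{convex-obstacle shortest path problem} (CSP). It is a basic case of optimal motion planning. The length of the path can be an algebraic number of exponential degree \cite{bajaj}, so by solving CSP we mean finding a path within $\eps$ of optimal. The aim is a running time polynomial in $N$ and $\log(1/\eps)$.

In the worst case this aim is out of reach. Canny and Reif \cite{cannyreif} proved that shortest paths in three dimensions are NP-hard, and Mitchell and Sharir \cite{mitchellsharir} proved the same for disjoint axis-parallel boxes. The exact algorithms take exponential time \cite{cannyreif,reifstorer}; Sharir's algorithm for CSP takes time $N^{O(k)}$ \cite{sharir}. The approximation schemes \cite{papadimitriou,clarkson,choi,asano} are polynomial in $1/\eps$, and hence exponential in the number of digits. As far as we know, it has remained open whether the hardness survives a small random perturbation of the input, in the sense of Spielman and Teng \cite{spielman}. We prove that for CSP it does not.

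Our algorithm covers a family of planes with squares and computes shortest paths in a graph on their centers. It discards the squares that can be visited only by making a detour, subdivides the others, and repeats.

The first contribution, in Section~\ref{sec:cond}, concerns a condition number that measures how far a nearly shortest path can stray from a shortest one. We prove a polynomial tail bound for it under perturbation. A union bound over the exponentially many competing paths would give only an exponential estimate. Instead we show that all nearly shortest paths, viewed as taut strings, exert nearly the same force and torque on each obstacle, and that these forces and torques determine the path away from the obstacles.

The second contribution is the algorithm, described in Sections~\ref{sec:algo}--\ref{sec:impl}, and its analysis in Section~\ref{sec:time}. The number of squares it keeps is bounded in terms of the condition number and the separation, however small the squares become. If the perturbations have densities at most $\phi$, the resulting running time is
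\[
O\bigl((k^2\phi/\zeta)^{40}\,N^2\log(k/\eps)\bigr)
\]
for all $\eps$ simultaneously, except with probability $\zeta$. We have not tried to reduce the exponent. The result requires the perturbed obstacles to be disjoint. This is automatic when they start out well separated, and Section~\ref{sec:hard} shows that well separated instances are still NP-hard.

The closest earlier work is that of Sellen, Choi and Yap \cite{sellen}. They refine a discretization incrementally, then optimize along a fixed edge sequence. Their running time is polynomial in the number of digits and in the reciprocal of the relative gap between the shortest and second shortest paths. We know of no polynomial smoothed bound for that gap. Our algorithm shares their idea of incremental refinement, but it never has to identify an edge sequence.

Several other ideas used here have a history. Random perturbation isolates the optimum of a discrete problem with a linear objective \cite{mvv,beier}, and we use the notion of polynomial smoothed complexity of Beier and V\"ocking \cite{beier}. Semiconcavity of a value function, and the fact that minimizers share its derivative, are standard in optimal control \cite{cannarsa}. Subdivision with an exclusion test has been analyzed through a condition number for polynomial systems \cite{srijuntongsiri}. Du and Kearfott \cite{du} explained why second-order bounds limit the number of boxes that survive near a nondegenerate minimum.

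It remains to fix the setting. We assume $k\ge1$ and that each obstacle has nonempty interior. The \emph{sites} are the $k+2$ sets $K_1,\ldots,K_k,\{s\},\{t\}$. An instance is \emph{admissible} if its sites are pairwise disjoint and lie in the ball of radius $1/2$ about the origin. Its \emph{separation} $\rho\in(0,1]$ is the least distance between two sites. A path is \emph{feasible} if it avoids the interiors of the obstacles. We write $d(p,q)$ for the least length of a feasible path from $p$ to $q$, and $V=d(s,t)$. Running times count arithmetic operations, comparisons and square roots of real numbers.

Rigid motions are maps $y\mapsto Ry+b$ with $R\in SO(3)$. We give them the product of the uniform probability measure on $R$ and Lebesgue measure on $b$. This measure is invariant under composition, on either side, with a fixed rigid motion. In a \emph{$\phi$-smooth instance}, where $\phi\ge1$, an adversary chooses $t$, convex polytopes $K_i^0$ containing the origin, and $k+1$ probability densities bounded by $\phi$. The point $s$ and rigid motions $g_1,\ldots,g_k$ are drawn independently from these densities, and $K_i=g_iK_i^0$.

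For example, start from a fixed instance, rotate each obstacle by a uniformly random rotation of angle at most $\sigma$, and translate it and $s$ by uniformly random vectors of length at most $\sigma$. Then $\phi=O(\sigma^{-6})$. If the original sites have separation greater than $4\sigma$ and lie in the ball of radius $1/2-\sigma$, the outcome is always admissible. All constants in $O(\cdot)$ are absolute.

\section{The theorems of Chen--Han and Hardy--Littlewood}
\label{sec:tools}

Shortest feasible paths exist and are polygonal, and they bend only on the obstacles \cite{sharirschorr}. On the surface of a single convex polytope they can be found in polynomial time, as Sharir and Schorr \cite{sharirschorr} first showed. We quote a later bound.

\begin{theorem}[Chen and Han \cite{chenhan}]
\label{thm:chenhan}
Given two points on the boundary of a convex polytope in $\R^3$ with $m$ vertices, a shortest path between them on the boundary can be computed in time $O(m^2)$.
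\end{theorem}

The probabilistic estimate rests on the weak-type maximal inequality.

\begin{theorem}[Hardy and Littlewood; see \cite{stein}]
\label{thm:maximal}
Let $\nu$ be a finite positive Borel measure on $\R$ and let $T>0$. The set of $h$ such that $\nu([h-u,h+u])>Tu$ for some $u>0$ has Lebesgue measure at most $10\,\nu(\R)/T$.
\end{theorem}

\section{A condition number of a shortest path problem}
\label{sec:cond}

Consider an admissible instance. Call a point $x$ \emph{clear} if $|x|\le1$ and $x$ is at distance at least $\rho/4$ from every site. Its \emph{detour} is
\[
e(x)=d(s,x)+d(x,t)-V .
\]
The \emph{condition number} of the instance is the least $\kappa\in[1,\infty]$ such that
\begin{equation}
\label{eq:cond}
\dist(x,\gamma)^2\le\kappa\,e(x)
\end{equation}
for every clear point $x$ and every shortest path $\gamma$ from $s$ to $t$. If no finite number works, then $\kappa=\infty$.

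The square in \eqref{eq:cond} is natural, since pulling a straight segment sideways by $u$ lengthens it by an amount of order $u^2$. The condition number is infinite if two shortest paths differ at a clear point. It is large if a path that is far from the shortest one nearly ties with it.

Three lemmas precede the main theorem of the section. They use the number
\[
\Lambda=4k+4 .
\]
Whenever the sites are disjoint and lie in the unit ball, we have
\begin{equation}
\label{eq:length}
V\le2+\pi k\le\Lambda-1 .
\end{equation}
To see this, follow the segment from $s$ to $t$ and go around each obstacle along the shorter boundary arc of a planar section. Note also that if a ball contains the obstacles and both ends of a shortest path, then it contains all vertices of the path, and hence the whole path.

The first lemma says that a nearly shortest path does not return to a site.

\begin{lemma}
\label{lem:return}
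Let $S$ be a site and let $\Gamma$ be a feasible path from $s$ to $t$ of length at most $V+\delta$, where $\delta\le1$. Let $0\le a\le b$ and $a<\rho$. Suppose that $\Gamma$ visits points $p,y,q$ in this order, that $p$ and $q$ are within distance $a$ of $S$, and that $\dist(y,S)\ge b$. Then
\[
\delta+2a\ge 2(b-a)^2/\Lambda .
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the nearest-point projection onto $S$ and let $f=\dist(\cdot,S)$. Convexity of $S$ gives $(\Pi u-\Pi v)\cdot\bigl((u-\Pi u)-(v-\Pi v)\bigr)\ge0$, and therefore
\[
|u-v|^2\ge|\Pi u-\Pi v|^2+(f(u)-f(v))^2
\]
for all $u,v$. Let $\ell\le\Lambda$ be the length of the part of $\Gamma$ from $p$ to $q$, and let $\ell'$ be the length of its projection. The variation of $f$ along this part is at least $2(b-a)$. By the triangle inequality in the plane, $\ell^2\ge\ell'^2+4(b-a)^2$. Hence $\ell-\ell'\ge2(b-a)^2/\Lambda$.

Replace this part by the segment from $p$ to $\Pi p$, the projected path, and the segment from $\Pi q$ to $q$. The replacement avoids the interior of $S$ and stays within distance $a<\rho$ of $S$, so it is feasible. Thus $V\le V+\delta-\ell+\ell'+2a$.
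\end{proof}

Taking $\delta=a=0$ shows that a shortest path meets each obstacle in at most one subpath. Outside the obstacles it therefore consists of at most $k+1$ segments, which we call its \emph{free segments}.

The \emph{moment} of an oriented line through $p$ with unit direction $\tau$ is the vector $(\tau,p\times\tau)\in\R^6$ of its Pl\"ucker coordinates. We use the norm $\norm{(u,v)}=|u|+|v|$. For a polygonal path $\Gamma$ starting at $s$, let $W_0(\Gamma)$ be the moment of its first segment. For $1\le i\le k$, let $W_i(\Gamma)$ be the sum, over the vertices of $\Gamma$ on $K_i$, of the outgoing moment minus the incoming moment. This is the force and torque that a string of unit tension exerts on $K_i$.

For a clear point $x$, let $\gamma_x$ be a shortest path from $s$ to $x$ followed by a shortest path from $x$ to $t$. It has length $V+e(x)$ and lies in the unit ball.

\begin{lemma}
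\label{lem:track}
Let $\gamma$ be a shortest path from $s$ to $t$, let $x$ be clear, and put
\[
\Delta=\sum_{i=0}^k\norm{W_i(\gamma_x)-W_i(\gamma)} .
\]
If $e(x)+\Delta\le\rho^3/(2000\Lambda)$, then $\dist(x,\gamma)\le19\Delta/\rho$.
\end{lemma}

\begin{proof}
Let $a=19\Delta/\rho$. The hypothesis gives $a\le\rho/8$ and $e(x)+2a<\rho^2/(32\Lambda)$. By Lemma~\ref{lem:return} with $b=\rho/4$, both $\gamma$ and $\gamma_x$ have the following property.
\begin{itemize}
\item[($*$)] If the path comes within $a$ of a site and afterwards reaches distance $\rho/4$ from it, then it does not meet that site later.
\end{itemize}

Let $p$ be a point of $\gamma$ and $p'$ a point on the part of $\gamma_x$ from $s$ to $x$. Call them \emph{aligned} with respect to $I\subseteq\{1,\ldots,k\}$ if
\begin{itemize}
\item[(i)] each path meets the obstacles $K_i$ with $i\in I$ only before the chosen point, and the other obstacles only after it, and
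\item[(ii)] $|p-p'|\le17\Delta/\rho$.
\end{itemize}
Under (i), the moment of each path at the chosen point is $W_0+\sum_{i\in I}W_i$, where we use the incoming segment if $p'=x$. The two moments therefore differ by at most $\Delta$. The points $p=p'=s$ are aligned with respect to $I=\emptyset$. We show that an aligned pair yields either the conclusion or an aligned pair with a larger set $I$. This proves the lemma.

Starting from an aligned pair, move along both paths at unit speed. Stop as soon as $\gamma_x$ is at $x$, or $\gamma$ is at $t$, or one of the paths meets an obstacle. Until then both motions are straight, cover a distance at most $2$, and have directions differing by at most $\Delta$. So the stopping points are within $17\Delta/\rho+2\Delta\le a$ of each other. If $\gamma_x$ is at $x$, we are done. Otherwise $\gamma$ is not at $t$, for then $\gamma_x$ would come within $a$ of $t$, go on to $x$, and end at $t$, contrary to ($*$).

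So one path meets an obstacle $K_j$, where $j\notin I$, and both stopping points are within $a$ of $K_j$. Let $f=\dist(\cdot,K_j)$. Let $q$ and $q'$ be the next points on $\gamma$ and $\gamma_x$ at which $f=\rho/4$. They exist, and $q'$ comes no later than $x$, because $f(t)$ and $f(x)$ are at least $\rho/4$. No other obstacle is met on the way, and by ($*$) neither path meets $K_j$ afterwards. Thus $q,q'$ satisfy (i) with $I\cup\{j\}$.

To check (ii), let $\tau,\tau'$ be the incoming directions at $q,q'$ and let $v=q'-q$. Since
\[
v\times\tau=(q'\times\tau'-q\times\tau)+q'\times(\tau-\tau'),
\]
we have $|v\times\tau|\le\Delta$, and likewise $|v\times\tau'|\le\Delta$. The segment of $\gamma$ that arrives at $q$ either starts on $K_j$ or contains the stopping point. In both cases it contains a point with $f\le\rho/8$, at distance at most $2$ behind $q$. Convexity of $f$ then gives
\[
f(q+u\tau)\ge\rho/4+u\rho/16\qquad(u\ge0).
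\]
Suppose that $u=v\cdot\tau\ge0$. The point $q+u\tau$ is within $\Delta$ of $q'$, and $f(q')=\rho/4$, so $u\le16\Delta/\rho$. Hence $|v|\le17\Delta/\rho$. If $v\cdot\tau'\le0$, the same argument applies with the paths exchanged. In the remaining case $v\cdot\tau<0<v\cdot\tau'$, so $|v\cdot\tau|\le|v|\,|\tau-\tau'|\le2\Delta$ and $|v|\le3\Delta$.
\end{proof}

The next lemma identifies the coordinates of the $W_i$ with derivatives of length. An \emph{elementary motion} translates one obstacle along a coordinate axis, rotates one obstacle about a coordinate axis, or translates $s$ along a coordinate axis. There are $6k+3$ of them. Each is given by a one-parameter group $G_h$ whose velocity field is $\xi(y)=\mathbf{e}$ or $\xi(y)=\mathbf{e}\times y$, with $\mathbf{e}$ a coordinate vector. Write $V(h)$ for the optimal length after $G_h$ has been applied to the site in question. Write $w(\Gamma)$ for the matching coordinate of $W_i(\Gamma)$: the $\mathbf{e}$-component of the force for a translation, and of the torque for a rotation. For the site $s$ we use $W_0$.

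\begin{lemma}
\label{lem:var}
Suppose the sites lie in the unit ball at mutual distances at least $r$, where $0<r\le1$. Let $\Gamma$ be a feasible polygonal path from $s$ to $t$ of length at most $\Lambda$. Suppose each interior vertex of $\Gamma$ is on an obstacle or at distance at least $r/4$ from all sites. Then for every elementary motion, $|w(\Gamma)|\le6\Lambda/r$ and
\[
V(h)\le\len(\Gamma)-h\,w(\Gamma)+21\Lambda h^2/r^2\qquad(|h|\le r/12).
\]
\end{lemma}

\begin{proof}
Let $S$ be the moving site. Put $\chi(y)=\max\{0,1-4\dist(y,S)/r\}$ and $E(y)=\chi(y)(G_hy-y)$. On the support of $\chi$ we have $|y|\le5/4$. By the product rule, the maps $\chi\xi$, $E$ and $E-h\chi\xi$ have Lipschitz constants at most $6/r$, $6|h|/r$ and $3h^2/r$, respectively.

Since $6|h|/r\le1/2$, the map $y\mapsto y+E(y)$ is a homeomorphism of $\R^3$. It agrees with $G_h$ on $S$ and fixes the other sites. So it takes $\Gamma$ to a feasible path of the moved instance. Parametrize $\Gamma$ by arc length, with unit tangent $\tau$. The inequality $|\tau+v|\le1+\tau\cdot v+|v|^2/2$ gives
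\[
V(h)\le\len(\Gamma)+h\int\tau\cdot(\chi\xi\circ\Gamma)'+\Lambda\left(\frac{3h^2}{r}+\frac{18h^2}{r^2}\right).
\]
The integral is at most $6\Lambda/r$ in absolute value. Integrating over each segment shows that it equals
\[
-\sum_v\chi(v)\,\xi(v)\cdot(\tau_{\rm out}-\tau_{\rm in}),
\]
where $v$ runs over the vertices, with $\tau_{\rm in}=0$ at $s$ and $\tau_{\rm out}=0$ at $t$. Here $\chi(v)=1$ if $v\in S$ and $\chi(v)=0$ otherwise. As $(\mathbf{e}\times v)\cdot\tau=\mathbf{e}\cdot(v\times\tau)$, the integral is $-w(\Gamma)$.
\end{proof}

We can now bound the condition number of a perturbed instance.

\begin{theorem}
\label{thm:cond}
Let $0<\zeta<1$ and $r=\zeta/(800k^2\phi)$. With probability at least $1-\zeta$, a $\phi$-smooth instance either is not admissible or satisfies
\[
\rho\ge r\qquad\text{and}\qquad\kappa\le C r^{-14},
\]
where $C$ is an absolute constant.
\end{theorem}

\noindent
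{\bf Remark 1.} The bound does not depend on the shapes of the obstacles. They may have any number of vertices and arbitrarily small faces and angles, and the perturbation leaves the shapes unchanged.

\medskip\noindent
{\bf Remark 2.} The proof does not show that the shortest path is unique along the surface of an obstacle. The algorithm will not need this, because it solves the problem near a single obstacle exactly.

\begin{proof}
We first bound the separation. Of any two sites, at least one is random. Write that one as $b+S$, where $b$ is its translation vector and $0\in S$, and call the other $S'$. Condition on everything but $b$, including a rotation if there is one. If the instance can be admissible, the convex set $S'-S$ lies in the ball of radius $3/2$. The sites are at a distance in $(0,r)$ exactly when $b$ is at such a distance from $S'-S$. By monotonicity of the surface area of convex bodies, these $b$ form a set of volume at most $4\pi(5/2)^2r\le80r$. Integrating over the rotation and using the bound $\phi$ on the joint density gives probability at most $80\phi r$. There are at most $5k^2$ pairs of sites. So the instance is admissible with $\rho<r$ with probability at most $\zeta/2$.

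Call an instance \emph{separated} if it is admissible and $\rho\ge r$. Put $A=84\Lambda/r^2$. We next bound the probability that a separated instance violates
\begin{equation}
\label{eq:second}
2V(0)-V(u)-V(-u)\le Tu^2\qquad(|u|\le r/12)
\end{equation}
for a given elementary motion, where $T$ is chosen below.

Start from a separated instance. For $|h|\le r/2$, the moved sites lie in the unit ball at mutual distances at least $r/2$. Apply Lemma~\ref{lem:var}, with $r/2$ in place of $r$, to a shortest path of the moved instance. It gives
\[
V(h+u)\le V(h)-w_hu+Au^2\qquad(|u|\le r/24),
\]
with $|w_h|\le12\Lambda/r$. Hence $V$ has Lipschitz constant $12\Lambda/r$ on $[-r/2,r/2]$. Moreover, $V(h)-Ah^2$ has a local supporting line from above at every point, so it is concave there. The negative of its second derivative is a positive measure $\nu$ on $(-r/2,r/2)$, of mass at most $24\Lambda/r+2Ar\le3Ar$. For $|h|\le r/4$ and $0<u\le r/12$,
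\[
2V(h)-V(h+u)-V(h-u)\le u\,\nu([h-u,h+u]).
\]
By Theorem~\ref{thm:maximal}, the values $h\in[-r/4,r/4]$ for which the moved instance violates \eqref{eq:second} have measure at most $30Ar/T$.

Now fix all sites except the moving one. Let $B$ be the set of its placements $g$ for which the instance is separated and violates \eqref{eq:second}. Given any $g$, divide $[0,1]$ into at most $5/r$ intervals of length at most $r/4$. If an interval contains some $h$ with $G_hg\in B$, apply the previous paragraph starting from that instance. We obtain
\[
\bigl|\{h\in[0,1]:G_hg\in B\}\bigr|\le150A/T .
\]
The set on the left is empty unless the translation vector of $g$ has length at most $3/2$. Integrate over $g$. By Fubini's theorem and invariance of the measure, the integral of the left side is the measure of $B$, which is therefore $O(A/T)$. The same argument applies to the site $s$, with Lebesgue measure. Summing over the elementary motions, the probability that the instance is separated and violates \eqref{eq:second} for one of them is
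\[
O(k\phi A/T)=O\bigl(k^2\phi/(r^2T)\bigr)=O\bigl(\zeta/(r^3T)\bigr).
\]
We take $T$ to be a constant multiple of $r^{-3}$ that makes this at most $\zeta/2$.

It remains to bound $\kappa$ for a separated instance that satisfies \eqref{eq:second} for all elementary motions. Put
\[
H=6(k+1)(1+2A+T)=O(kr^{-3}).
\]
Let $\gamma$ be a shortest path, let $x$ be clear, and let $\delta=e(x)$.

\begin{flushleft}\textbf{Case 1: } $\sqrt\delta\le r^3/(4000\Lambda H)$.\end{flushleft}
Lemma~\ref{lem:var} applies to both $\gamma_x$ and $\gamma$. For any elementary motion and $|u|\le r/12$,
\begin{align*}
V(u)&\le V+\delta-u\,w(\gamma_x)+Au^2,\\
V(-u)&\le V+u\,w(\gamma)+Au^2 .
\end{align*}
Adding these and using \eqref{eq:second} gives
\[
u\bigl(w(\gamma_x)-w(\gamma)\bigr)\le\delta+(2A+T)u^2 .
\]
Take $u=\pm\sqrt\delta$, or let $u\to0$ from both sides if $\delta=0$. Then
\[
|w(\gamma_x)-w(\gamma)|\le(1+2A+T)\sqrt\delta .
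\]
This controls all six coordinates of $W_i(\gamma_x)-W_i(\gamma)$ for $i\ge1$. For $i=0$ it controls the first three, and the other three are obtained from them by a cross product with $s$. Hence $\Delta\le H\sqrt\delta$, and $\delta+\Delta\le2H\sqrt\delta\le\rho^3/(2000\Lambda)$. By Lemma~\ref{lem:track}, $\dist(x,\gamma)^2\le(19H/r)^2\delta$.

\begin{flushleft}\textbf{Case 2: } $\sqrt\delta>r^3/(4000\Lambda H)$.\end{flushleft}
Here $\dist(x,\gamma)^2\le4\le(8000\Lambda H/r^3)^2\delta$.

\medskip
The two cases give $\kappa\le(8000\Lambda H/r^3)^2=O(k^4r^{-12})$. Since $k^2\le1/r$, the theorem follows.
\end{proof}

\section{Worst-case complexity of well separated instances}
\label{sec:hard}

The hard instances in \cite{cannyreif,mitchellsharir} place obstacles very close together, so a perturbation may make them overlap. One might therefore suspect that separation, and not randomness, is what makes our instances easy. The following theorem rules this out. Its proof uses Canny and Reif's idea of creating exponentially many nearly equal routes.

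\begin{theorem}
\label{thm:hard}
There is a constant $c>0$ such that the following problem is NP-hard. Given a rational $\eps>0$ in binary and an admissible instance with rational coordinates, six vertices per obstacle and $\rho\ge c/k$, compute $V$ to within $\eps$.
\end{theorem}

\begin{proof}
We reduce from \textsc{Partition} \cite{garey}: given positive integers $a_1,\ldots,a_n$, decide whether $\sum_j\theta_ja_j=0$ for some $\theta\in\{\pm1\}^n$. Put $a=\sum_ja_j$, $\eta=1/(C_0n^4a^3)$ and $\beta=\eta a$, where $C_0$ is a large constant integer. In this proof $(x,y,z)$ are coordinates, and we rescale only at the end.

For each $\theta$ we define a reference path through the points $(0,\bar y_i,12i)$, $0\le i\le3n$, with $\bar y_0=0$. It consists of $n$ blocks of three segments. For odd $j$, the increments of $\bar y$ in block $j$ are $(16,9,5)$ if $\theta_j=1$ and $(5,9,16)$ if $\theta_j=-1$. For even $j$ they are the negatives of these. The heights $\bar y_{3j}$ alternate between $0$ and $30$ regardless of $\theta$, and we let $s$ and $t$ be the ends of the path. The segment lengths $\ell_i$ in a block are $20,15,13$ or $13,15,20$, so the total length is $48n$. Put
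\[
q_i=(\bar y_i-\bar y_{i-1})/\ell_i,\qquad F_i=q_i-q_{i+1},
\]
and note that $|F_i|\ge1/5$ for $0<i<3n$. Let $\nu_{3j-1}=\theta_j\eta a_j$, let $\nu_i=0$ for all other $i$, and put
\[
\alpha_i=(\nu_{i+1}-\nu_i)/F_i,\qquad\text{so that }|\alpha_i|\le5\beta .
\]

For $0<i<3n$, consider the lines $y=\bar y_i+\alpha_ix$ in the plane $z=12i$, as $\theta$ varies. If $3\nmid i$ there are two of them, and we let $P_i$ be the trapezoid between them with $|x|\le100n$. If $3\mid i$ there is one, either $y=30$ or $y=0$. We then let $P_i$ be the rectangle with $|x|\le100n$ and with $-100n\le y\le30$ or $0\le y\le100n$, respectively. In all cases $P_i$ lies below the line belonging to $\theta$ if $F_i>0$, and above it if $F_i<0$. Let $m_i$ be the midpoint of the section $x=0$ of $P_i$. The obstacle $K_i$ is the convex hull of $P_i$ and $m_i\pm(0,0,1)$. The sites are at mutual distances at least $10$ and lie in a ball of radius $O(n)$, so rescaling gives $\rho\ge c/k$.

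Put $\mu_i=\nu_i-(48n)^{-1}\sum_l\ell_l\nu_l$, so that $|\mu_i|\le2\beta$ and $\sum_i\ell_i\mu_i=0$. Define
\[
L(\theta)=\sum_i\ell_i\Bigl(1-\frac{\mu_i^2}{2}\Bigr)
=48n-\frac{15}{2}\eta^2\sum_ja_j^2+\frac{75\eta^2}{32n}\Bigl(\sum_j\theta_ja_j\Bigr)^2 .
\]
We claim that
\begin{equation}
\label{eq:hard}
V=\min_\theta L(\theta)+O(n^3\beta^3).
\end{equation}
Since $n^3\beta^3=\eta^2/(C_0n)$, knowing $V$ to within $\eta^2/(2n)$ then decides the \textsc{Partition} instance. All numbers have polynomially many bits, so the claim proves the theorem.

For the upper bound, take the polygonal path through $(x_i,\bar y_i+v_i,12i)$, where $x_i=\sum_{l\le i}\ell_l\mu_l$ and $v_i=\alpha_ix_i=O(n\beta^2)$, with $v_0=v_{3n}=0$. A point of $K_i$ at distance $u$ from the plane $z=12i$ lies at least $5u$ to the inner side of $y=\bar y_i+\alpha_ix$, measured in the $y$ direction. A point of the path with $u\le1$ lies at most $2u$ to that side. So the path is feasible. By concavity of the square root, its $i$th segment has length at most
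\[
\ell_i+\ell_i\mu_i^2/2+q_i(v_i-v_{i-1})+O(n^2\beta^4).
\]
Summation by parts gives
\[
\sum_iq_i(v_i-v_{i-1})=\sum_iF_iv_i=\sum_i(\mu_{i+1}-\mu_i)x_i=-\sum_i\ell_i\mu_i^2 .
\]
Hence $V\le L(\theta)+O(n^3\beta^4)$, and in particular $V\le48n+1/2$.

For the lower bound, let $(x_i,y_i,12i)$ be the first point of a shortest path in the plane $z=12i$, using $t$ for $i=3n$. We have $|x_i|,|y_i|<100n$. So for $0<i<3n$ this point lies on the outer side of one of the lines bounding $P_i$. We first show that within each block the two sides correspond to the same value of $\theta_j$.

By symmetry consider an odd block. Number its heights $y_0,\ldots,y_3$, so that $y_0\le0$ and $y_3\ge30$. We neglect the slopes $\alpha_i$, at a cost of $O(n\beta)$, and use the inequality $\sqrt{144+u^2}\ge12\sqrt{1-q^2}+qu$.
\begin{itemize}
\item If both sides correspond to the same $\theta_j$, taking $q=q_i$ shows that the block has length at least $48$.
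\item If $y_1\ge16$ and $y_2\le14$, the length is at least $20+12+20=52$.
\item If $y_1\le5$ and $y_2\ge25$, taking $q=\frac5{13},\frac45,\frac5{13}$ gives a length of at least $\frac{288}{13}+\frac{36}5+30\cdot\frac5{13}+20\bigl(\frac45-\frac5{13}\bigr)=49.2$.
\end{itemize}
As $V\le48n+1/2$, only the first possibility occurs. Thus there is a $\theta$ for which $v_i=y_i-\bar y_i$ satisfies $F_i(v_i-\alpha_ix_i)\ge0$ for $0<i<3n$.

Put $c_i=\sqrt{1-\mu_i^2}$. Project the $i$th chord onto the unit vector $(\mu_i,c_iq_i,12c_i/\ell_i)$ and sum by parts:
\[
V\ge\sum_ic_i\ell_i+\sum_{0<i<3n}\bigl((\mu_i-\mu_{i+1})x_i+\tilde F_iv_i\bigr),
\qquad\tilde F_i=c_iq_i-c_{i+1}q_{i+1}.
\]
The number $\tilde F_i=F_i+O(\beta^2)$ has the sign of $F_i$. Hence
\[
\tilde F_iv_i\ge\tilde F_i\alpha_ix_i=(\mu_{i+1}-\mu_i)x_i+O(n\beta^3).
\]
It follows that $V\ge L(\theta)-O(n^2\beta^3)$, which completes the proof of \eqref{eq:hard}.
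\end{proof}

\section{The Detour-Test Subdivision algorithm}
\label{sec:algo}

The input is an admissible instance and a tolerance $0<\eps\le1/2$. Let $\lambda$ be the power of two with $\rho/200<\lambda\le\rho/100$. A \emph{slice} is the part of $[-1,1]^3$ on which one coordinate equals a given integer multiple of $\lambda$. In round $j=0,1,\ldots$ the algorithm holds a set of squares, each lying in a slice. Their side length and the error allowance of the round are
\[
h_j=2^{-j}\lambda,\qquad\delta_j=4^{-j}\Lambda=\Lambda h_j^2/\lambda^2 .
\]

Given a set of squares with clear centers, we form a graph whose nodes are these centers together with $s$ and $t$. Two nodes $p,q$ are joined if both are at distance less than $\rho$ from one site, or if both are clear and $|p-q|\le\rho/4$. The weight of the edge is $d(p,q)$; Section~\ref{sec:weights} explains how to compute it. Let $D$ denote distance in this graph, so that $D\ge d$.

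A square with center $c$ passes the \emph{detour test} if
\[
D(s,c)+D(c,t)\le D(s,t)+\delta_j .
\]
It passes the \emph{crossing test} if it has a partner. A partner is a square that passes the detour test, lies in a parallel slice at distance $\lambda$, and has its center within $4\lambda$ of $c$.

The \emph{Detour-Test Subdivision algorithm} (DTS) is as follows.

\begin{flushleft}\textbf{Algorithm DTS}:\end{flushleft}
\begin{itemize}
\item Tile every slice with squares of side $\lambda$, and let $\mathcal Q$ be the set of these squares.
\item For $j=0,1,2,\ldots$
\begin{enumerate}
\item Remove from $\mathcal Q$ the squares whose centers are not clear.
\item Form the graph, and compute $D(s,\cdot)$ and $D(\cdot,t)$.
\item If $\delta_j\le\eps$, take a shortest path from $s$ to $t$ in the graph. Replace each edge by a feasible path of the same length, output the result, and stop.
\item Remove the squares that fail the detour test or the crossing test.
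\item Replace each remaining square by its four quarters.
\end{enumerate}
\end{itemize}
Three features of DTS deserve comment.
\begin{itemize}
\item It does not use $\kappa$, and its output is correct on every admissible instance. The condition number affects only the running time.
\item The allowance $\delta_j$ is quadratic in the side length. This is possible because the path is discretized in its straight parts, where moving a point has no first-order effect on length.
\item The crossing test is needed when a free segment runs inside a slice or nearly so. The detour test alone could then keep on the order of $1/h_j$ squares.
\end{itemize}

\section{Implementation details}
\label{sec:impl}

Two geometric computations were left unspecified in the previous section.

\subsection{Distances to the sites}

We compute the faces of each obstacle and triangulate them. The separation $\rho$ is found in time $O(N^2)$ by examining all pairs of triangles and endpoints, and $\lambda$ by repeated halving. The distances from one node to all sites take time $O(N)$. They determine which nodes are clear and which pairs of nodes are near a common site.

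\subsection{Edge weights}
\label{sec:weights}

Let $p,q$ be joined in the graph. If both are clear and $|p-q|\le\rho/4$, the segment between them is feasible. The same holds if both are at distance less than $\rho$ from $s$, or both from $t$.

Otherwise both are at distance less than $\rho$ from an obstacle $K$. Let $P$ be the convex hull of $K\cup\{p,q\}$. All its points are at distance less than $\rho$ from $K$, so it meets no other obstacle. A shortest path $\Gamma$ from $p$ to $q$ that avoids the interior of $K$ lies in $P$. It is therefore feasible and has length $d(p,q)$.

If the segment $[p,q]$ misses the interior of $K$, it is $\Gamma$. If not, $\Gamma$ lies on the boundary of $P$. This is a standard fact, and we recall the reason. The path $\Gamma$ meets a closed half-space disjoint from the interior of $K$ in at most one segment. So if a supporting plane of $K$ contains a segment of $\Gamma$, then no point of $\Gamma$ lies strictly beyond that plane, and the plane supports $P$. A segment of $\Gamma$ with both ends on $K$ lies in such a plane. For the first segment $[p,v]$, take two supporting planes at $v$, one separating $K$ from this segment and one separating $K$ from the next. The point $p$ lies on or beyond the first plane, and strictly on the side of $K$ of the second. Some supporting plane between the two therefore contains $p$. The last segment is treated in the same way.

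Conversely, every path on the boundary of $P$ avoids the interior of $K$. Theorem~\ref{thm:chenhan}, applied to $P$, thus gives $d(p,q)$ and a feasible path of that length in time $O(N^2)$.

\section{Time complexity analysis}
\label{sec:time}

Two lemmas lead to the bound on the running time. The first shows that DTS keeps the squares it needs, and the second that it keeps few others. Throughout, $\gamma$ is a fixed shortest path from $s$ to $t$, parametrized by arc length.

\begin{lemma}
\label{lem:correct}
In every round $j$, we have $V\le D(s,t)\le V+\delta_j$.
\end{lemma}

\begin{proof}
The lower bound holds because $D\ge d$. For the upper bound, consider the \emph{samples} $\gamma(10\lambda i)$, where $0\le i\le V/(10\lambda)$. Call a sample \emph{remote} if it is at distance at least $\rho/3$ from all sites. The path is straight for a length $\rho/3$ on each side of a remote sample, and some coordinate of its direction has absolute value at least $1/\sqrt3$. Among the slices on which that coordinate is constant, take two consecutive ones that enclose the sample. Call the two points where this straight part crosses them \emph{markers}. Their distance from each other is between $\lambda$ and $2\lambda$, and each is within $2\lambda$ of the sample. The first sample is not remote, so there are at most $\Lambda/(5\lambda)$ markers.

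We show by induction that at the start of each round, every marker lies in a square of $\mathcal Q$ in its own slice. This holds in round $0$. Suppose it holds in round $j$, and let $c_1,\ldots,c_m$ be the centers of such squares, in the order of the markers along $\gamma$. Each center is within $h_j\le\lambda$ of its marker, and hence within $3\lambda$ of its sample. So it is clear and survives step~1.

We claim that $s,c_1,\ldots,c_m,t$ is a walk in the graph. Centers belonging to the same sample or to consecutive samples are within $16\lambda\le\rho/4$ of each other. Next consider a maximal run of samples that are not remote. All of them are within $\rho/3$ of the same site, because $2\rho/3+10\lambda<\rho$. The centers just before and just after the run are within $\rho/3+13\lambda<\rho$ of this site, so they are joined. The first sample begins such a run for the site $s$, and the last sample ends one for the site $t$. These runs are distinct, so $m\ge1$, and $s$ is joined to $c_1$ and $c_m$ to $t$. This proves the claim.

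Around each marker take the straight piece of $\gamma$ of length $\lambda$ centered there. These pieces do not overlap. Replace each by the two segments that join its ends to the corresponding center. The new segments are within $3\lambda$ of a remote sample, so the new path is feasible. If $\tau$ is the direction of the piece and $v$ is the displacement from marker to center, the two segments have total length
\[
\Bigl|\frac\lambda2\tau+v\Bigr|+\Bigl|\frac\lambda2\tau-v\Bigr|
\le2\sqrt{\frac{\lambda^2}4+|v|^2}\le\lambda+\frac{2h_j^2}{\lambda}.
\]
The new path therefore has length at most $V+2\Lambda h_j^2/(5\lambda^2)\le V+\delta_j$. It visits $c_1,\ldots,c_m$ in order, so the walk has weight at most $V+\delta_j$. This gives the upper bound.

Since $V\le D(s,t)$, the squares with centers $c_1,\ldots,c_m$ pass the detour test. The two squares belonging to one sample are partners, so they also pass the crossing test. After step~5, every marker again lies in a square of $\mathcal Q$.
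\end{proof}

\begin{lemma}
\label{lem:count}
At the start of every round, $|\mathcal Q|=O(k^2\kappa\rho^{-5})$.
\end{lemma}

\begin{proof}
Initially there are $O(\lambda^{-3})$ squares. It remains to count the squares that survive step~4 of round $j$. If a square with center $c$ passes the detour test, then by Lemma~\ref{lem:correct},
\[
e(c)\le D(s,c)+D(c,t)-V\le2\delta_j .
\]
As $c$ is clear, \eqref{eq:cond} gives $\dist(c,\gamma)\le R$, where
\[
R=\sqrt{2\kappa\delta_j},\qquad (R/h_j)^2=2\kappa\Lambda/\lambda^2 .
\]

\begin{flushleft}\textbf{Case 1: } $R>\lambda/10$.\end{flushleft}
Then $h_j^{-2}<200\kappa\Lambda/\lambda^4$. The $O(1/\lambda)$ slices contain only $O(\kappa\Lambda\lambda^{-5})$ squares of side $h_j$ in all.

\begin{flushleft}\textbf{Case 2: } $R\le\lambda/10$.\end{flushleft}
Let $c$ be the center of a surviving square and $c'$ the center of a partner. Choose $p,p'\in\gamma$ within $R$ of $c,c'$, respectively. Both lie in the ball of radius $5\lambda$ about $c$, which meets no site. Since $\gamma$ is shortest, it is straight between $p$ and $p'$, so they lie on one free segment. The component of its unit direction normal to the slice of the square has absolute value at least
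\[
\frac{\lambda-2R}{4\lambda+2R}>\frac16 .
\]
The point $p$ is within $R$ of the plane of this slice. So the line of the free segment crosses that plane at a single point, which is within $6R$ of $p$ and within $7R$ of $c$.

There are at most $k+1$ free segments and $O(1/\lambda)$ slices, and hence $O(k/\lambda)$ such crossing points. Each is within $7R$ of $O((R/h_j)^2)$ centers in its slice. The number of surviving squares is $O(k\kappa\Lambda\lambda^{-3})$.

\medskip
Since $\Lambda=O(k)$ and $\lambda>\rho/200$, both bounds are $O(k^2\kappa\rho^{-5})$.
\end{proof}

We arrive at the main result.

\begin{theorem}
\label{thm:main}
Given an admissible instance and $0<\eps\le1/2$, DTS outputs a feasible polygonal path from $s$ to $t$ of length at most $V+\eps$. Its running time satisfies the following bounds.
\begin{enumerate}
\item On every admissible instance it is
\[
O\bigl(k^4\kappa^2\rho^{-10}\,N^2\log(k/\eps)\bigr).
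\]
\item Let $0<\zeta<1$. With probability at least $1-\zeta$, a $\phi$-smooth instance either is not admissible or is solved, for every $\eps$, in time
\[
O\bigl((k^2\phi/\zeta)^{40}\,N^2\log(k/\eps)\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The algorithm stops at the first $j$ with $4^{-j}\Lambda\le\eps$, that is, after $O(\log(k/\eps))$ rounds. By Lemma~\ref{lem:correct}, the output has length at most $V+\eps$.

Let $M$ be the bound of Lemma~\ref{lem:count}. In each round the graph has $O(M^2)$ edges, and by Section~\ref{sec:impl} it is built in time $O(M^2N^2)$. Two runs of Dijkstra's algorithm and the two tests take time $O(M^2)$. This proves the first bound.

For the second, let $r=\zeta/(800k^2\phi)$. By Theorem~\ref{thm:cond}, outside an event of probability $\zeta$ that does not depend on $\eps$, an admissible instance has $\rho\ge r$ and $\kappa=O(r^{-14})$. Since $k^2\le1/r$, we have $k^4\kappa^2\rho^{-10}=O(r^{-40})$.
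\end{proof}

\section{Conclusion and future directions}

Shortest paths among disjoint convex polytopes in $\R^3$ have polynomial smoothed complexity, with a running time linear in the number of digits. By Theorem~\ref{thm:hard}, the problem is NP-hard on a class of instances that remain disjoint under perturbations of inverse polynomial size. By Theorem~\ref{thm:main}, such a perturbation makes these instances tractable with high probability. Our results leave the following matters open.

\begin{itemize}
\item \textbf{Nonconvex or overlapping obstacles.} Lemma~\ref{lem:return} fails for these. A path may then touch one obstacle several times, and the total force and torque need not determine the individual contacts. We do not know the smoothed complexity in this case.

\item \textbf{Sharper bounds.} The exponent $40$ is surely far from the truth, and we have not run the algorithm. Our tail bound is also too weak to give a polynomial bound on the expected running time.

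\item \textbf{The edge sequence.} DTS approximates the optimal length to any precision, but it does not certify which edges the shortest path touches. That would require ruling out paths that almost graze an edge or a vertex.

\item \textbf{Bit complexity.} Our upper bounds count real operations. A version for Turing machines would need discrete perturbations and a finite-precision form of Theorem~\ref{thm:chenhan}.

\item \textbf{Translations only.} The rotations serve only to control the torques in Lemma~\ref{lem:track}. If random translations suffice, the result would hold within the class of axis-parallel boxes.
\end{itemize}

\end{document}
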